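\documentclass[aps,preprint,amsmath,amssymb,nofootinbib]{revtex4}

\usepackage{hyperref}
\usepackage{slashed}

\begin{document}

\title{Leptomeson contribution to the muon $\boldsymbol{g-2}$ to all orders in QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The effect of leptomesons on the muon anomalous magnetic moment has so far been calculated with pointlike mesons,
although the loop momenta are of order 100~GeV. We derive a formula that is exact in the strong interaction.
It covers spin-0 currents and conserved vector currents, all leptomeson charges and both muon chiralities.
Partial-wave unitarity, imposed up to twice the leptomeson mass, then excludes the proposed explanation of the former
$g-2$ anomaly for any number of leptomesons. The resulting limits on the couplings to $\pi^0$ and $\rho^\pm$ are
about 5000 and 50 times stronger than those from the final Fermilab measurement.
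We also sum over the whole meson spectrum and express the net nonperturbative effect through QCD condensates.
For $u$ and $d$ quarks and one muon chirality it is at most about $10^{-18}$ in the scalar case and
$3\times10^{-15}$ in the vector case.
\end{abstract}

\maketitle

\section{Introduction}

Composite models of quarks and leptons~\cite{Pati,Harari} can contain heavy color-singlet fermions with lepton number.
Such a fermion is called a leptomeson (LM) if it couples to a lepton and a meson.
LMs were proposed by Zhuridov as an explanation of the discrepancy in the muon anomalous magnetic moment (AMM)
$a_\mu$~\cite{Zhuridov}, and were later applied to baryogenesis~\cite{Zhuridov2}.
Using the standard one-loop formulas~\cite{Leveille,Freitas}, Ref.~\cite{Zhuridov} found two solutions.
The first is a charged LM with a scalar coupling above 1.2 and a mass below 280~GeV (400~GeV with two couplings).
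The second is a neutral LM with a vector coupling of order $10^{-2}$.

The final Fermilab result~\cite{Fermilab} agrees with the present Standard Model (SM) prediction~\cite{WP25},
so $a_\mu$ now serves as a constraint~\cite{Athron}. In the pointlike treatment the new data still allow couplings close to
those just quoted. That treatment, however, uses meson propagators at momenta where mesons are resolved into quarks,
and it keeps only one or two of the many mesons.

Several tools exist for going further. The hadronic vacuum polarization contribution is a Euclidean integral of
a neutral current correlator~\cite{Lautrup,Blum}, and spectral integrals of one-loop results have been used for neutral
hidden-sector operators~\cite{Cheung,Chacko}. Nonperturbative dipole moments from a single insertion of a semileptonic
operator were studied in Refs.~\cite{Dekens,Aebischer}. The operator product expansion (OPE) in an external
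field~\cite{Ioffe,Balitsky} has been applied to electroweak corrections to $a_\mu$~\cite{CMV} and to the magnetic moment of
the $\rho$ meson~\cite{Samsonov}. The LM loop differs from the dipole calculations above in that the hadronic system can carry
electric charge, so its electromagnetic structure must be controlled.

Here we show that gauge invariance fixes the required structure completely for spin-0 currents, and up to one function
for conserved vector currents. We are not aware of an earlier derivation of the resulting formulas for $a_\mu$.
They are stated and derived in section~\ref{sec:LM}. Section~\ref{sec:results} contains the bounds and the sum over mesons,
and section~\ref{sec:conclusion} a summary.

\section{Leptomesons and quark currents in muon $\boldsymbol{g-2}$}\label{sec:LM}

The difference between the measured and the SM value of the muon AMM is now~\cite{Fermilab,WP25}
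\begin{eqnarray}\label{Eq:data}
 \Delta a_\mu = 3.8(6.3)\times10^{-10},
\end{eqnarray}
which allows a new contribution between $-8.8\times10^{-10}$ and $16.5\times10^{-10}$ at $2\,\sigma$~\cite{Athron}.
The experimental error alone is $1.45\times10^{-10}$. The solutions of Ref.~\cite{Zhuridov} were required to give at least
$18.1\times10^{-10}$.

Let $\Psi$ be a Dirac LM of mass $M$, pointlike on hadronic scales and minimally coupled to the photon.
Its charge is $n=0,1,2$ times that of $\mu^-$, and the hadronic system carries the remaining fraction $z=1-n$.
In terms of QCD fields, its scalar and vector interactions of lowest dimension are contact terms of the kind used for excited
leptons~\cite{Baur},
\begin{eqnarray}
 \mathcal{L}_S &=& -\bar\mu\,(C_LP_L+C_RP_R)\,\Psi\,J+\text{H.c.},\qquad\quad J=\bar q\,t\,q\ \ \text{or}\ \ \bar q\,i\gamma_5t\,q,\nonumber\\
 \mathcal{L}_V &=& -\bar\mu\,\gamma^\nu(C_LP_L+C_RP_R)\,\Psi\,J_\nu+\text{H.c.},\quad\ J_\nu=\bar q\,\gamma_\nu t\,q,
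 \label{Eq:L}
\end{eqnarray}
where $t$ is a flavor matrix with $\text{Tr}\,t^\dagger t=1$. As in Ref.~\cite{Zhuridov}, each LM has one type of interaction.
With $\langle0|J|S\rangle=F_S$ and $\langle0|J_\nu|V\rangle=f_Vm_V\epsilon_\nu$, the meson couplings of that paper are
\begin{eqnarray}\label{Eq:g}
 g_{\alpha S}=C_\alpha F_S,\qquad g_{\alpha V}=C_\alpha f_Vm_V,\qquad \alpha=L,R.
\end{eqnarray}
In this section $J_\nu$ is conserved: it is either flavor diagonal, or a charged $ud$ current in the isospin limit.

We define $G(x,x')=i\langle TJ(x)J^\dagger(x')\rangle$ and $G_{\mu\nu}(x,x')=i\langle TJ_\mu(x)J_\nu^\dagger(x')\rangle$.
Without an external field their Fourier transforms are $G_S(Q^2)$ and $(k_\mu k_\nu-k^2g_{\mu\nu})G_V(Q^2)$, where $Q^2=-k^2$.
The contact interactions must soften at some high scale, and we absorb the corresponding form factor into these correlators.
We require only that it be gauge covariant, respect current conservation, and fall fast enough for the integrals below to converge
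without surface terms.

At second order in $C_\alpha$, at lowest order in the electroweak couplings and in $m_\mu^2/M^2$, and to all orders in QCD,
the LM contributions are
\begin{eqnarray}
 \Delta a_S &=& \frac{m_\mu^2}{16\pi^2}\int_0^\infty dy\;\mathcal{C}_+(y)\,w_n(y)\,G_S(yM^2),\label{Eq:aS}\\
 \Delta a_V &=& \frac{m_\mu^2M^2}{16\pi^2}\int_0^\infty dy\;\mathcal{C}_-(y)
 \left[3w_n(y)\,G_V(yM^2)-\frac{z\,y^2}{(1+y)^2}\,M^2h(yM^2)\right],\label{Eq:aV}
\end{eqnarray}
where
\begin{eqnarray}
 w_n(y)=\frac{ny^2-zy}{(1+y)^4},\qquad
 \mathcal{C}_\pm(y)=|C_L|^2+|C_R|^2\pm\frac{2M}{m_\mu}(1+y)\,\text{Re}(C_LC_R^*).
\end{eqnarray}
The function $h$, defined in Eq.~\eqref{Eq:G1}, describes the magnetic structure of the charged vector states.
In every other channel the two-point function is the only hadronic input. We derive these equations in four steps.

{\it Constant background field.}
We use the background field method~\cite{Schwinger,Novikov}. Let $\Pi_\mu=iD_\mu$ act on the muon, with
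$[\Pi_\mu,\Pi_\nu]=-i\mathcal{F}_{\mu\nu}$ and constant $\mathcal{F}_{\mu\nu}=-eF_{\mu\nu}$. Then
$\slashed\Pi^2=\Pi^2-\frac12\sigma\mathcal{F}$, where $\sigma\mathcal{F}\equiv\sigma^{\mu\nu}\mathcal{F}_{\mu\nu}$.
Translations are symmetries up to gauge transformations. Hence any covariant two-point function is a straight Wilson line times
a Lorentz-covariant function of $x-x'$ and $\mathcal{F}$. We call the Fourier transform of this function the symbol.

In a pointwise product of two-point functions the Wilson lines combine and the symbols are convoluted.
For a product of operators acting on a field with charge fraction $z$ the symbol is
\begin{eqnarray}\label{Eq:star}
 AB-\frac{iz}{2}\,\mathcal{F}_{\mu\nu}\frac{\partial A}{\partial p_\mu}\frac{\partial B}{\partial p_\nu}+\mathcal{O}(\mathcal{F}^2).
\end{eqnarray}
Set $M=1$ during the derivation. The LM propagator is $\frac12\{\slashed\Pi+1,(\slashed\Pi^2-1)^{-1}\}$, and the second term of
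Eq.~\eqref{Eq:star} cancels in the anticommutator. Its symbol is therefore
\begin{eqnarray}\label{Eq:S}
 S(r)=\frac{\slashed r+1}{r^2-1}+\frac n4\,\frac{X(r)+2\sigma\mathcal{F}}{(r^2-1)^2},\qquad X(r)\equiv\{\slashed r,\sigma\mathcal{F}\}.
\end{eqnarray}

{\it Hadronic correlators in the field.}
QCD has a mass gap, so the symbols can be expanded in $\mathcal{F}$. No scalar or pseudoscalar linear in $\mathcal{F}$ can be
built with a single vector $k$. The symbol of $G$ is thus $G_S+\mathcal{O}(\mathcal{F}^2)$ for any $z$.
For a flavor-diagonal vector current the linear term vanishes by charge conjugation.

For a charged vector current, parity allows the three linear structures $\mathcal{F}_{\mu\nu}$ and
$k_\mu(\mathcal{F}k)_\nu\pm k_\nu(\mathcal{F}k)_\mu$, where $(\mathcal{F}k)_\mu=\mathcal{F}_{\mu\rho}k^\rho$.
The Ward identities are $\Pi^\mu G_{\mu\nu}=G_{\mu\nu}\Pi^\nu=0$. They have no contact term, because a neutral vector current
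has zero expectation value in a constant field. By Eq.~\eqref{Eq:star}, the linear term $G^{(1)}_{\mu\nu}$ obeys
\begin{eqnarray}
 k^\mu G^{(1)}_{\mu\nu}=-iz\phi\,(\mathcal{F}k)_\nu,\qquad G^{(1)}_{\mu\nu}k^\nu=iz\phi\,(\mathcal{F}k)_\mu,\qquad
 \phi=\frac32G_V+k^2\frac{dG_V}{dk^2}.
\end{eqnarray}
These conditions remove the symmetric structure and leave one free function:
\begin{eqnarray}\label{Eq:G1}
 G^{(1)}_{\mu\nu}&=&iz\left(\phi\,\mathcal{F}_{\mu\nu}+\chi\,T_{\mu\nu}[\mathcal{F}]\right),\qquad \chi\equiv\frac{dG_V}{dk^2}+h(Q^2),\\
 T_{\mu\nu}[\mathcal{F}]&=&k^2\mathcal{F}_{\mu\nu}+k_\mu(\mathcal{F}k)_\nu-k_\nu(\mathcal{F}k)_\mu.\nonumber
\end{eqnarray}

{\it Extraction of the AMM.}
The loop adds a term $\bar\mu\Sigma\mu$ to the Lagrangian. We strip off the couplings and rotate $k$ to Euclidean space, with $y=Q^2$.
The symbol of $\Sigma$ is then
\begin{eqnarray}\label{Eq:Sigma}
 \Sigma(p)=-\int_0^\infty\frac{y\,dy}{16\pi^2}\times
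 \begin{cases}\langle S(p-k)\rangle\,G_S&\text{(scalar)},\\
 \langle\gamma^\mu S(p-k)\gamma^\nu G_{\mu\nu}(k)\rangle&\text{(vector)},\end{cases}
\end{eqnarray}
where the brackets denote the average over directions of $k$. Write
\begin{eqnarray}
 \Sigma=\slashed pA(p^2)+B\,X(p)+U(p^2)+H\,\sigma\mathcal{F}.
\end{eqnarray}
The operators $\slashed\Pi A(\slashed\Pi^2)$ and $U(\slashed\Pi^2)$ only renormalize the muon mass and field.
Their symbols are $\slashed pA-\frac14A'X(p)$ and $U-\frac12U'\sigma\mathcal{F}$, and we subtract them.
On shell, $\bar\mu\{\slashed\Pi,\sigma\mathcal{F}\}P_\alpha\mu=m_\mu\,\bar\mu\sigma\mathcal{F}\mu$.
Comparison with the Pauli term $-\Delta a\,\bar\mu\sigma\mathcal{F}\mu/(4m_\mu)$ gives
\begin{eqnarray}\label{Eq:extract}
 \Delta a=-m_\mu^2\left(|C_L|^2+|C_R|^2\right)(A'+4B)-m_\mu\,\text{Re}(C_LC_R^*)\,(2U'+4H).
\end{eqnarray}
The momentum $p$ flows only through the heavy line. We may therefore set $p^2=0$ in these coefficients, however light the hadrons are.

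{\it The loop integral.}
With $u=1+y$, we expand
\begin{eqnarray}
 \frac{1}{(p-k)^2-1}=-\sum_{j\geq0}\frac{(p^2-2p\cdot k)^j}{u^{j+1}},
\end{eqnarray}
and use $\langle k^\mu(p\cdot k)\rangle=-yp^\mu/4$ and $\langle k^\mu(p\cdot k)^3\rangle=y^2p^2p^\mu/8$.
The vector case also requires
\begin{eqnarray}
 \gamma^\mu\slashed r\gamma^\nu(k_\mu k_\nu-k^2g_{\mu\nu})&=&2(k\cdot r)\slashed k+k^2\slashed r,\qquad
 \gamma^\mu\slashed r\gamma^\nu\,i\mathcal{F}_{\mu\nu}=-\tfrac12X(r),\nonumber\\
 \gamma^\mu\slashed k\gamma^\nu\,iT_{\mu\nu}&=&-\tfrac12k^2X(k),\qquad\qquad\ \ \langle T_{\mu\nu}\rangle=\tfrac12k^2\mathcal{F}_{\mu\nu},
\end{eqnarray}
together with $\gamma^\mu\sigma\mathcal{F}\gamma_\mu=\langle\slashed k\,\sigma\mathcal{F}\,\slashed k\rangle=0$.
Since $X(r)=\slashed v\gamma_5$ with $v^\mu\propto\tilde{\mathcal{F}}^{\mu\nu}r_\nu$, the first identity applies to $X(r)$ as well,
with an extra minus sign. The resulting integrands are listed in Table~\ref{Tab:loop}.

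\begin{table}[tb]
\caption{\label{Tab:loop}Coefficients in Eq.~\eqref{Eq:extract}, to be integrated with the measure $y\,dy/(16\pi^2)$.}
\begin{ruledtabular}
\begin{tabular}{ccc}
 & Scalar & Vector\\ \hline
 $A'$ & $G_S/u^4$ & $G_V\left[-3y/(2u^2)+5y^2/u^3-3y^3/u^4\right]$\\
 $4B$ & $-nG_S/u^3$ & $-nG_V\left[3y/(2u^2)-y^2/u^3\right]-z\phi\,(2+y)/u^2+z\chi\,y/u^2$\\
 $2U'$ & $2G_S/u^3$ & $6yG_V/u^3$\\
 $4H$ & $-2nG_S/u^2$ & $z\,(4\phi-2y\chi)/u$
\end{tabular}
\end{ruledtabular}
\end{table}

Because $w_n=y(nu-1)/u^4$, the scalar column gives Eq.~\eqref{Eq:aS} at once.
In the vector column we insert $\phi=\frac32G_V+y\,\partial_yG_V$ and $\chi=h-\partial_yG_V$, and integrate $\partial_yG_V$ by parts.
The weights of $G_V\,dy/(16\pi^2)$ in $-(A'+4B)$ and $-(2U'+4H)$ become, respectively,
\begin{eqnarray}
 \frac{y^2(3-4y-y^2)}{2u^4}+n\,\frac{y^2(3+y)}{2u^3}+z\,\frac{y(y^2+3y-6)}{2u^3}&=&3w_n,\nonumber\\
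 -\frac{6y^2}{u^3}+\frac{6zy}{u^2}&=&-6u\,w_n,
\end{eqnarray}
where we used $n+z=1$. The weights of $h$ are $-zy^2/u^2$ and $2zy^2/u$. This proves Eq.~\eqref{Eq:aV}.

As a check we recover the pointlike results, for one chirality. A pole $1/(Q^2+s)$ produces the kernel
\begin{eqnarray}\label{Eq:K}
 K_n(x)&=&\int_0^\infty\frac{w_n(y)\,dy}{y+x}=n\,f_\text{FFS}(x)-z\,f_\text{SSF}(x),\qquad x=\frac{s}{M^2},\\
 f_\text{FFS}(x)&=&\frac{1-6x+3x^2+2x^3-6x^2\ln x}{6(1-x)^4},\nonumber\\
 f_\text{SSF}(x)&=&\frac{2+3x-6x^2+x^3+6x\ln x}{6(1-x)^4}.\nonumber
\end{eqnarray}
Each $w_n$ has a fixed sign, so for $n=0,1,2$
\begin{eqnarray}\label{Eq:Kbound}
 K_n(0)=\frac{3n-2}{6},\qquad |K_n(x)|\leq|K_n(0)|\leq\frac23,\qquad x\,|K_n(x)|\leq\int_0^\infty|w_n|\,dy\leq\frac56.
\end{eqnarray}

For a pointlike vector of gyromagnetic ratio 2, define $W_{\mu\nu}=\Pi^2g_{\mu\nu}-2iz\mathcal{F}_{\mu\nu}$.
Its propagator, multiplied by $s=m_V^2$, is
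\begin{eqnarray}\label{Eq:Proca}
 \left[\Pi_\mu\frac{1}{s-\Pi^2}\Pi_\nu-\left(\frac{W}{s-W}\right)_{\mu\nu}\right]-g_{\mu\nu}.
\end{eqnarray}
By Eq.~\eqref{Eq:star}, the bracket is a conserved correlator with $G_V=1/(Q^2+s)$ and $h=0$. It contributes $3K_n$.
We regulate the last term with a function $R(W)$, where $R(0)=1$, which gives it the symbol
$-Rg_{\mu\nu}-2iz\mathcal{F}_{\mu\nu}\,\partial_yR$. When the cutoff is removed, these two pieces contribute $-(n+\frac13)$ and $2z$. Hence
\begin{eqnarray}\label{Eq:point}
 \Delta a_S^\text{point}=\frac{|g_S|^2}{16\pi^2}\frac{m_\mu^2}{M^2}\,K_n(x),\qquad
 \Delta a_V^\text{point}=\frac{|g_V|^2}{16\pi^2}\frac{m_\mu^2}{m_V^2}\left[3K_n(x)+\frac53-3n\right].
\end{eqnarray}
For $n=0$ and $n=1$ this reproduces all four loop functions of Refs.~\cite{Freitas,Zhuridov}, through the identities
$f_\text{VVF}=\frac53-3f_\text{SSF}$ and $f_\text{FFV}=\frac43-3f_\text{FFS}$.

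The comparison also has two consequences for Ref.~\cite{Zhuridov}. First, the sign of each pointlike vector contribution is set by the constant
$\frac53-3n$. That constant comes from the nonconserved term $-g_{\mu\nu}$, which is absent from the QCD correlator.
Second, for doubly charged LMs we obtain $2f_\text{FFS}+f_\text{SSF}$ and $-2f_\text{FFV}-f_\text{VVF}$.
In Ref.~\cite{Zhuridov} the second terms have the opposite sign, which corresponds to the meson charge for $n=0$ rather than $n=2$.
The doubly charged scalar contribution is in fact positive, and four times the singly charged one at $x=0$.

\section{Results and Discussion}\label{sec:results}

Consider any number of LMs $\Psi_i$, the lightest having mass $M\geq100$~GeV as in Ref.~\cite{Zhuridov}.
We make one further assumption: the interactions~\eqref{Eq:L} remain local and respect tree-level unitarity up to an energy
$E\geq2\max_iM_i$. It replaces the assumption of local vertices with $|g|<\sqrt{4\pi}$ made there.

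The operators~\eqref{Eq:L} mediate $q\bar q'\to\mu^+\Psi_i$. Unitarity of this process was studied for one excited lepton in
Ref.~\cite{Biondini}. We take as the initial state the normalized color-singlet pair created by a given current,
and neglect quark and muon masses. For $S=1+2i\mathcal{T}$, one color and one quark helicity configuration give
\begin{eqnarray}
 |\mathcal{T}^{j=0}|^2=\frac{|C_{\alpha i}|^2(E^2-M_i^2)^2}{256\pi^2},\qquad
 |\mathcal{T}^{j=1}|^2=\frac{|C_{\alpha i}|^2(E^2-M_i^2)^2}{576\pi^2}\left(1+\frac{M_i^2}{2E^2}\right)
\end{eqnarray}
in the scalar and vector case, with phase space included and final helicities summed.
The second expression agrees with Eq.~(11) of Ref.~\cite{Biondini}.
The coherent sum over three colors and two helicity configurations multiplies both by 6.
Unitarity requires $\sum_{i,\alpha}|\mathcal{T}|^2\leq1/4$, and $E^2-M_i^2\geq3E^2/4$. With $C^2\equiv\sum_{i,\alpha}|C_{\alpha i}|^2$ we find
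\begin{eqnarray}\label{Eq:unit}
 C^2\leq\frac{512\pi^2}{27E^4}\quad\text{(scalar)},\qquad C^2\leq\frac{128\pi^2}{3E^4}\quad\text{(vector)}.
\end{eqnarray}

These bounds hold for every direction $t$ in flavor space. For a given meson we choose $t$ along its vector of decay constants,
so that it decouples from all orthogonal currents. Equation~\eqref{Eq:g} then yields
\begin{eqnarray}
 \Big(\sum_{i,\alpha}|g_{\alpha Si}|^2\Big)^{1/2}&\leq&3.4\times10^{-4}\;\frac{|F_S|}{\text{GeV}^2}\left(\frac{200~\text{GeV}}{E}\right)^2,\label{Eq:gS}\\
 \Big(\sum_{i,\alpha}|g_{\alpha Vi}|^2\Big)^{1/2}&\leq&5.1\times10^{-4}\;\frac{f_Vm_V}{\text{GeV}^2}\left(\frac{200~\text{GeV}}{E}\right)^2.\label{Eq:gV}
\end{eqnarray}
They require neither current conservation nor any knowledge of LM decays or of couplings to electrons.
The choice $E\geq2M_i$ is not critical: for a single LM, lowering $E$ from $2M$ to $1.2M$ relaxes the bounds on $g$ by a factor of about 7.
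All numbers below refer to the least restrictive point, $M=100$~GeV and $E=200$~GeV.
Unless stated otherwise, each LM couples to one muon chirality, as in Ref.~\cite{Zhuridov}.

For each type of LM we first bound the pointlike expression~\eqref{Eq:point}. We then calculate
\begin{eqnarray}
 \delta a\equiv\Delta a\big|_\text{full QCD}-\Delta a\big|_\text{perturbative QCD},
\end{eqnarray}
which is the total effect of binding the quarks into hadrons. The integrals~\eqref{Eq:aS} and~\eqref{Eq:aV} are Euclidean
and their weights vanish at small $Q^2$, so $\delta a$ can be obtained from the OPE~\cite{SVZ}.
We work at leading order in $\alpha_s(M)$ and set the form factor to one in convergent integrals.
A form factor between zero and one can only reduce them.

\subsection{Scalar leptomeson contribution}

For the pion, $F_S=f_\pi m_\pi^2/(m_u+m_d)\approx0.7~\text{GeV}^2$ at the scale $E$, and Eq.~\eqref{Eq:gS} gives
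$|g_S|\leq2.4\times10^{-4}$. The present data on $a_\mu$, inserted in Eq.~\eqref{Eq:point} with $n=1$, give only $|g_S|<1.2$.

Adding more mesons cannot restore a large effect. Equations~\eqref{Eq:Kbound}, \eqref{Eq:point} and~\eqref{Eq:unit} imply
\begin{eqnarray}\label{Eq:sumS}
 \sum_{\text{LMs, mesons}}|\Delta a_S^\text{point}|\leq\frac{64}{81}\,\frac{m_\mu^2}{M^2E^4}\sum_S|F_S|^2
 =5.5\times10^{-16}\,\sum_S\frac{|F_S|^2}{\text{GeV}^4}.
\end{eqnarray}
All known mesons made of $u,d,s,c,b$ quarks lie below $s_0=(12~\text{GeV})^2$. By positivity, the sum of $|F_S|^2$ in one channel
cannot exceed the integral up to $s_0$ of the spectral density $\rho_S=\text{Im}\,G_S/\pi$.
By global duality this integral can be taken from $\rho_S=3s/(8\pi^2)$, which gives about $400~\text{GeV}^4$.
Quark masses lower it. There are 38 flavor and parity channels with positive $K_n$, so their total contribution is at most of order $10^{-11}$.
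This is two orders of magnitude below what Ref.~\cite{Zhuridov} required.

The true effect of mesons is much smaller still. The leading power correction to $G_S$ is $c_S/Q^2$.
For isovector $u,d$ currents with common quark mass $m_q$~\cite{SVZ,Reinders},
\begin{eqnarray}
 c_S=\frac18\Big\langle\frac{\alpha_s}{\pi}G^2\Big\rangle+
 \begin{cases}3m_q\langle\bar qq\rangle&\text{(scalar)},\\-m_q\langle\bar qq\rangle&\text{(pseudoscalar)}.\end{cases}
\end{eqnarray}
Let $Q_0\sim1$~GeV be the scale below which the OPE fails. Since $w_n=\mathcal{O}(y)$, the region $Q<Q_0$ contributes only
$\mathcal{O}(Q_0^6/M^4)$ to the integral in Eq.~\eqref{Eq:aS}. Higher condensates contribute at the same order, up to a logarithm. Therefore
\begin{eqnarray}\label{Eq:dS}
 \delta a_S=\frac{m_\mu^2}{16\pi^2}\,\frac{3n-2}{6}\,c_S\sum_i\frac{|C_i|^2}{M_i^2}
 \left[1+\mathcal{O}\Big(\alpha_s,\ \frac{Q_0^2}{M^2}\ln\frac{M^2}{Q_0^2}\Big)\right].
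\end{eqnarray}
The whole tower of mesons thus reduces to the pointlike formula with $\sum|F_S|^2$ replaced by $c_S$.
We use $\langle(\alpha_s/\pi)G^2\rangle=0.012~\text{GeV}^4$~\cite{SVZ}, which is uncertain by a factor of order one, and
$m_q\langle\bar qq\rangle=-0.8\times10^{-4}~\text{GeV}^4$. Then $c_S\leq1.6\times10^{-3}~\text{GeV}^4$, and Eq.~\eqref{Eq:unit} gives,
for each current,
\begin{eqnarray}
 |\delta a_S|\lesssim10^{-18}.
\end{eqnarray}
If an LM couples to both chiralities, $\frac{3n-2}{6}|C_i|^2$ in Eq.~\eqref{Eq:dS} is supplemented by
$(2n-1)(M_i/m_\mu)\,\text{Re}(C_{Li}C_{Ri}^*)$, and the limit becomes $2\times10^{-15}$.

The perturbative part of $\Delta a_S$ is a two-loop quark effect. It is dominated by the cutoff and cannot be predicted without an
ultraviolet completion. We can nevertheless bound the contribution of all hadronic states with $s<E^2$ in one channel.
The last inequality in Eq.~\eqref{Eq:Kbound}, followed by Eq.~\eqref{Eq:unit}, gives
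\begin{eqnarray}\label{Eq:cont}
 |\Delta a_S|_{s<E^2}\leq\frac{m_\mu^2C^2}{16\pi^2}\,\frac56\int_0^{E^2}\frac{ds}{s}\,\rho_S
 =\frac{5m_\mu^2C^2E^2}{256\pi^4}\leq3.1\times10^{-11}\,\frac{C}{\text{TeV}^{-2}}.
\end{eqnarray}
This does not depend on the number or the masses of the LMs. For these states to produce an effect as large as the experimental error,
the contact scale $C^{-1/2}$ would have to be below 0.5~TeV.

\subsection{Vector leptomeson contribution}

With $f_\rho=0.21$~GeV, Eq.~\eqref{Eq:gV} gives $|g_V|\leq8.4\times10^{-5}$ for the $\rho$ meson.
The limit on a neutral LM from the present data and Eq.~\eqref{Eq:point} is $4.6\times10^{-3}$.

The pointlike contribution is positive only for $n=0$. In that case the bracket in Eq.~\eqref{Eq:point} increases with $x$
and is below 0.8 for $x\leq s_0/M^2$. Hence
\begin{eqnarray}
 \sum_{\text{LMs, mesons}}\Delta a_V^\text{point}\leq0.8\times\frac83\,\frac{m_\mu^2}{E^4}\sum_{V^-}f_V^2
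 =1.5\times10^{-11}\sum_{V^-}\frac{f_V^2}{\text{GeV}^2}.
\end{eqnarray}
Positivity and duality, now with $\rho_V=1/(4\pi^2)$, limit the sum over the six charged flavor channels to
$6s_0/(4\pi^2)\approx22~\text{GeV}^2$. Even if every hadronic state below 12~GeV is counted as a meson and every coupling is maximal,
the result is $3.3\times10^{-10}$. The vector solution of Ref.~\cite{Zhuridov} is thus excluded as well.

We turn to $\delta a_V$ for isovector $u,d$ currents. A single pole adds $f_V^2/Q^2$ to $G_V$ at large $Q^2$, and this is the origin of the
unsuppressed term in Eq.~\eqref{Eq:point}. QCD has no gauge-invariant operator of dimension two, so such terms cancel
between the resonances and the perturbative continuum that they replace. The first power correction is~\cite{SVZ}
\begin{eqnarray}
 \delta G_V=\frac{c_V}{Q^4},\qquad c_V=\frac1{12}\Big\langle\frac{\alpha_s}{\pi}G^2\Big\rangle+2m_q\langle\bar qq\rangle
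 \approx8\times10^{-4}~\text{GeV}^4.
\end{eqnarray}
For singly charged LMs there is no $h$ term, and $3\int_0^\infty dy\,w_1/y^2=1$. We obtain
\begin{eqnarray}\label{Eq:dV1}
 \delta a_V=\frac{m_\mu^2}{16\pi^2}\,c_V\sum_i\frac{|C_i|^2}{M_i^2}\lesssim2\times10^{-18}\qquad(n=1).
\end{eqnarray}

For $n=0,2$ the $c_V$ term and the region $Q<Q_0$ are also suppressed by $1/M^2$, up to a logarithm.
An unsuppressed contribution can come only from a $1/Q^4$ term in $h$. For massless quarks there is no such term~\cite{Samsonov},
but one appears at first order in $m_q$. For $J_\nu=\bar u\gamma_\nu d$ the tree-level OPE is
\begin{eqnarray}
 G_{\mu\nu}\supset-\Big\langle\bar u\,\gamma_\mu\frac{\slashed k+\slashed P+m_q}{k^2+2k\cdot P}\gamma_\nu u\Big\rangle
 +(u\to d,\ \mu\leftrightarrow\nu,\ k\to-k),
\end{eqnarray}
where $P=iD$ acts on the quark. The part of the numerator that is antisymmetric in $\mu\nu$ is
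$\gamma_{\mu\rho\nu}(k+P)^\rho+m_q\gamma_{\mu\nu}$, in terms of antisymmetrized products of Dirac matrices.
Lorentz covariance fixes the form, and the quark equation of motion the coefficient, of
\begin{eqnarray}
 \langle\bar q\,\gamma^{\alpha\beta\gamma}P^\sigma q\rangle=\frac{m_q}{2}\,
 \langle\bar q\,(g^{\sigma\alpha}\gamma^{\beta\gamma}+g^{\sigma\beta}\gamma^{\gamma\alpha}+g^{\sigma\gamma}\gamma^{\alpha\beta})\,q\rangle.
\end{eqnarray}
It follows that the $P$ and $m_q$ terms of the numerator cancel. The axial current has no expectation value, so what remains
comes from expanding the denominator to first order in $k\cdot P$:
\begin{eqnarray}
 \delta G^{(1)}_{\mu\nu}=\frac{im_q}{k^4}\,T_{\mu\nu}\big[\langle\bar u\sigma u\rangle-\langle\bar d\sigma d\rangle\big].
\end{eqnarray}
This is transverse, as Eq.~\eqref{Eq:G1} requires. Write $\langle\bar q\sigma_{\mu\nu}q\rangle=\tau\,e_qeF_{\mu\nu}$, where $\tau$ is the
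quark condensate times its magnetic susceptibility~\cite{Ioffe}. Then $\delta h=-m_q\tau/Q^4$, and Eq.~\eqref{Eq:aV} gives
\begin{eqnarray}\label{Eq:dV0}
 \delta a_V=(1-n)\,\frac{m_\mu^2}{16\pi^2}\,m_q\tau\,C^2\qquad(n=0,2).
\end{eqnarray}
Lattice QCD finds $|\tau|\approx40$~MeV at the scale 2~GeV~\cite{Bali}, where $m_q\approx3.5$~MeV.
Both factors decrease toward the scale $M$. Thus $f_\rho^2\approx4\times10^{-2}~\text{GeV}^2$ in the pointlike formula is replaced by at most
$1.4\times10^{-4}~\text{GeV}^2$, and
\begin{eqnarray}
 |\delta a_V|\lesssim3\times10^{-15}.
\end{eqnarray}

If both chiralities are present, the factor $\mathcal{C}_-$ raises the limit in Eq.~\eqref{Eq:dV1} to about $2\times10^{-15}$.
For $n=0,2$ the chirality-flipping integral is logarithmic. Cutting it off at $Q=E$ multiplies the limit by at most
$(M_i/m_\mu)\ln(1+E^2/M_i^2)$, which gives $4\times10^{-12}$. This is still more than thirty times below the experimental error.

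\section{Conclusion}\label{sec:conclusion}

Equations~\eqref{Eq:aS} and~\eqref{Eq:aV} give the LM contribution to the muon $g-2$ without any approximation in the strong interaction.
The pointlike loop functions follow as a special case, with a corrected sign for doubly charged LMs.
The derivation uses only symmetries and a mass gap, so it also applies when a heavy fermion couples the muon to another
confining sector with the same symmetries.

If the LM interactions are local and unitary up to twice the LM mass, neither solution of Ref.~\cite{Zhuridov} survives,
whatever the number of LMs. The net effect of all light isovector mesons is given by
Eqs.~\eqref{Eq:dS}, \eqref{Eq:dV1} and~\eqref{Eq:dV0}. For one muon chirality it lies more than four orders of magnitude below the
experimental error. These conclusions do not use the SM value of $a_\mu$, and would stand if a discrepancy reappeared.

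Two questions remain open. For nonconserved vector currents we have bounded the couplings and the pointlike contributions,
but an exact formula would involve further hadronic functions. In addition, the short-distance contribution depends on the
particles that generate the operators~\eqref{Eq:L}. Any observable shift of $a_\mu$ in such a model must be calculated from those particles.

\end{document}
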